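\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of the minimax rates\\ for estimating the minimum effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a one-sided contamination model, all but $k$ of $n$ independent observations follow $\cN(\theta,1)$, and the others are pushed upwards. Carpentier, Delattre, Roquain and Verzelen determined the minimax risk for estimating $\theta$ for every $k\le n-1$, with Gaussian and with arbitrary contaminations, and showed that it can be attained without knowing $k$. We give a short, self-contained proof of this theorem. The upper bound uses one explicit estimator for all $k$. It is built from the entire function $\cosh\sqrt{x}$ and from the length of a set of rejected values, and it is analysed by Chebyshev's inequality at fixed points. The lower bound reads two priors off Lagrange's interpolation formula.
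\end{abstract}

\section{Introduction}

We consider the problem of recovering a background level from noisy measurements, some of which have been inflated. Its minimax theory is due to Carpentier, Delattre, Roquain and Verzelen \cite{CDRV}. The purpose of this note is to simplify the proof of their main result.

\subsection{Models and objectives}

Let $n\ge2$ and $1\le k\le n-1$. We observe
\[
Y_i=\theta+\varepsilon_i,\qquad 1\le i\le n,
\]
where $\theta\in\R$ is the \emph{minimum effect} and the $\varepsilon_i$ are independent. At least $n-k$ of the $\varepsilon_i$ are standard normal, and the corresponding observations are called uncontaminated. Two assumptions on the remaining ones are considered in \cite{CDRV}.
\begin{itemize}
\item \emph{One-sided contamination} (OSC): each $\varepsilon_i$ stochastically dominates $\cN(0,1)$.
\item \emph{Gaussian one-sided contamination} (gOSC): $\varepsilon_i=\mu_i+\xi_i$, where $\mu_i\ge0$ is deterministic and $\xi_i\sim\cN(0,1)$.
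\end{itemize}
We write $\cR[k,n]$ (gOSC) and $\ol\cR[k,n]$ (OSC) for the minimax risk $\inf_{\wh\theta}\sup\E|\wh\theta-\theta|$. The supremum runs over $\theta$ and over all noise distributions allowed by the model.

\subsection{Optimal estimation of the minimum effect}

The main result of \cite{CDRV}, summarized in Table~1 there, states that $\cR[k,n]\asymp r$ and $\ol\cR[k,n]\asymp\ol r$ uniformly in $k$ and $n$, where
\begin{equation}\label{eq:rates}
r=\frac{\log^2\big(1+\sqrt{k/(n-k)}\big)}{\log^{3/2}\big(1+(k/\sqrt n)^{2/3}\big)},
\qquad
\ol r=\frac{\log\big(n/(n-k)\big)}{\log^{1/2}(1+k^2/n)},
\end{equation}
and that both rates are attained by estimators that do not depend on $k$. The Gaussian case is the difficult one. We prove the whole statement, including the deviation bound of \cite{CDRV} for adaptive estimation in gOSC. The unknown-variance and multiple testing parts of \cite{CDRV} are not discussed here.

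We know of no other proof of \eqref{eq:rates}. The closest later works \cite{KG,WCG} treat two-sided mean shifts by Fourier methods, and they refer to \cite{CDRV} for the one-sided problem.

\paragraph{Upper bounds: technical aspects and connection to earlier work.}
For gOSC, \cite{CDRV} uses three estimators: the median, the minimum, and the first value $u$ at which a test of ``$\theta\ge u$'' rejects. That test combines a Chebyshev polynomial with the empirical Laplace transform. The estimators are then aggregated by Lepski's method. For OSC, a separate analysis of empirical quantiles is followed by a second Lepski step. We keep from \cite{CDRV} the idea of testing ``$\theta\ge u$'' with a function that is bounded on a half-line and grows quickly outside it, as well as the rough upper estimate $U$ below. Three changes shorten the argument.
\begin{enumerate}
\item The test function is $e^x\cosh(b\sqrt x)$. The factor $\cosh(b\sqrt x)$ is a scaling limit of the function used in \cite{CDRV}, where it appears as a lower bound for that function. Being entire, our function can be estimated without bias by adding imaginary noise, a device from the measurement error literature \cite{Ste,NS}. The variance then follows from the arithmetic--geometric mean inequality, with no polynomial coefficients to control.
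\item We use the \emph{length} of the set of rejected values instead of its first point. This is the monotone rearrangement of \cite{DNP,CFG}, applied to a family of tests. By Fubini's theorem, the risk is bounded by an integral of error probabilities at fixed $u$, so no uniform deviation bound is needed.
\item As is typical of one-sided inference \cite{Don}, the level of each test is controlled whatever $k$ is. We can therefore reject as soon as one of the tests does, and adaptation reduces to summing a geometric series.
\end{enumerate}
The same proof covers OSC, with exponentials as test functions.

\paragraph{Lower bounds: technical aspects and connection to earlier work.}
For gOSC we follow the moment matching scheme of \cite{CDRV}, which goes back to \cite{LNS}; see also \cite{CL,WY}. In \cite{CDRV} the priors come from the Hahn--Banach and Riesz theorems together with extremal inequalities for polynomials, and $k$ close to $n$ requires a separate argument. We write the priors down by interpolating at the Chebyshev extrema, as in the classical proof of Chebyshev's extremal property \cite{Riv}. This gives their contamination level exactly and covers all $k\ge\sqrt n$ at once. For OSC we make two densities coincide on a large set, as in \cite{CGR,CDRV}; a single exponential tilt is enough.

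\subsection{Notation}

We write $a\lesssim b$ if $a\le cb$ for a universal constant $c>0$, and $a\asymp b$ if also $b\lesssim a$. The standard normal density is $\phi$, the variables $\xi$ and $Z$ are standard normal and independent of the data, and $\Leb$ is Lebesgue measure. Throughout,
\[
\kappa=\max\Big(1,\frac{k}{\sqrt n}\Big),\qquad L=1+\log\kappa,\qquad \epsilon=\frac{\kappa}{\sqrt n}\in\Big[\frac kn,1\Big),\qquad \rho=\frac{\epsilon}{1-\epsilon}.
\]
With this notation,
\begin{equation}\label{eq:rates2}
r\asymp\frac{\log^2(1+\sqrt\rho)}{L^{3/2}},\qquad \ol r\asymp\frac{\log(1+\rho)}{L^{1/2}}.
\end{equation}
Indeed, for $k\ge\sqrt n$ the numerators in \eqref{eq:rates} and \eqref{eq:rates2} are equal and the denominators are comparable. For $k<\sqrt n$ all four expressions are of order $n^{-1/2}$.

\section{Estimation of $\theta$ in the gOSC model}

\subsection{Lower bound}

\begin{thm}\label{thm:lowG}
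For all $n\ge2$ and $1\le k\le n-1$, we have $\cR[k,n]\gtrsim r$.
\end{thm}

This is Theorem~2.1 of \cite{CDRV}. It is proved in Appendix~\ref{app:lowG}.

\subsection{Upper bound and adaptive estimation}

For integers $1\le j\le 1+\log\sqrt n$, let
\begin{equation}\label{eq:fG}
f_j(x)=e^x\cosh(b_j\sqrt x),\qquad b_j=j^{3/4}/3 .
\end{equation}
Since $\cosh$ is even, $f_j$ is an entire function. For $x\le0$ it equals $e^x\cos(b_j\sqrt{-x})$, so it lies in $[-1,1]$. For $x>0$ it exceeds $1$ and increases quickly. Define
\begin{equation}\label{eq:psi}
F_j(y)=\E f_j(y+\ii Z),\qquad
\wh\psi_j(u)=\frac1n\sum_{i=1}^nF_j(u-Y_i),\qquad
\tau_j=\frac{e^{j-1}}{\sqrt n}.
\end{equation}
The function $F_j$ is real because $Z$ is symmetric. We shall see that $\wh\psi_j(u)$ has mean $n^{-1}\sum_if_j(u-\theta-\mu_i)$, which is at most $1$ when $u\le\theta$. The set of values rejected as too large is therefore taken to be
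\[
A=\big\{u\in\R:\ \wh\psi_j(u)>1+\tau_j\ \text{ for some } j\big\}.
\]
The estimator starts from a rough overestimate and subtracts the length rejected below it:
\begin{equation}\label{eq:est}
\wh\theta=U-\Leb\big(A\cap(-\infty,U]\big),\qquad U=\min_iY_i+2\sqrt{\log n}.
\end{equation}
It does not depend on $k$. It is finite because $F_j(y)\to0$ as $y\to-\infty$, see \eqref{eq:growth}.

\begin{thm}\label{thm:upG}
There is a universal constant $c$ such that, for all $n\ge2$, all $1\le k\le n-1$ and every distribution in the gOSC model, the estimator \eqref{eq:est} satisfies
\[
\E|\wh\theta-\theta|\le c\,r,\qquad \P\big(|\wh\theta-\theta|>c\,r\big)\le c\,\kappa^{-4/3}.
\]
\end{thm}

The proof is in Appendix~\ref{app:up}. The exponent $3/2$ in the rate arises as follows. The choice $b_j\asymp j^{3/4}$ keeps the variance of $\wh\psi_j$ near $\theta$ below a multiple of $e^{j/2}/n$, so $j$ can be as large as $L$. The corresponding test detects a gap $t=u-\theta$ once $\cosh(b_j\sqrt t)\ge1+6\rho$, that is, for $t$ of order $\log^2(1+\sqrt\rho)/b_j^2$.

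\begin{remark}
Theorem~\ref{thm:upG} gives the guarantees of Theorem~2.7 of \cite{CDRV}, without the factor $\log^3$ in the deviation probability. When $k$ is known, $\wh\theta+cr$ lies in $[\theta,\theta+2cr]$ with probability at least $1-c\kappa^{-4/3}$. This is the one-sided guarantee of Theorem~2.4 there.
\end{remark}

\section{Estimation of $\theta$ in the general OSC model}

\subsection{Lower bound}

\begin{thm}\label{thm:lowO}
For all $n\ge2$ and $1\le k\le n-1$, we have $\ol\cR[k,n]\gtrsim\ol r$.
\end{thm}

This is Theorem~3.1 of \cite{CDRV}. It is proved in Appendix~\ref{app:lowO}.

\subsection{Upper bound and adaptive estimation}

Stochastic domination only controls expectations of monotone functions, so we replace \eqref{eq:fG} by
\begin{equation}\label{eq:fO}
f_j(x)=e^{\lambda_jx},\qquad \lambda_j=1+\sqrt j/2 .
\end{equation}
Then $F_j(y)=e^{\lambda_jy-\lambda_j^2/2}$. Definitions \eqref{eq:psi} and \eqref{eq:est} are unchanged.

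\begin{thm}\label{thm:upO}
With the choice \eqref{eq:fO}, Theorem~\ref{thm:upG} holds in the OSC model with $\ol r$ in place of $r$.
\end{thm}

This gives the adaptive risk bound of Proposition~3.4 of \cite{CDRV}. It is proved in Appendix~\ref{app:up}, together with Theorem~\ref{thm:upG}.

\appendix

\section{Proofs of minimax lower bounds}

\subsection{Two-point reduction}

Let $\omega=k/(20(n-k))$. We call a density \emph{$\theta$-admissible} if it can be written as
\[
\frac{\phi(\cdot-\theta)+\omega q}{1+\omega},
\]
where the density $q$ is a mixture of the $\phi(\cdot-\theta-x)$, $x\ge0$ (for gOSC), or stochastically dominates $\cN(\theta,1)$ (for OSC).

\begin{lem}\label{lem:two}
Let $p_0$ be $\theta_0$-admissible and $p_1$ be $\theta_1$-admissible, and let $\eta=|\theta_0-\theta_1|>0$. If $\int(\sqrt{ap_0}-\sqrt{p_1})^2\le 1/(4n)$ for some $a>0$, then the minimax risk is at least $\eta/15$.
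\end{lem}

\begin{proof}
Let $\beta=\int\sqrt{p_0p_1}$. The integral in the statement equals $a-2\beta\sqrt a+1\ge1-\beta^2$. Let $\mathbf P_l$ be the law of $n$ independent draws from $p_l$. Le Cam's inequality $\|P-Q\|_{TV}^2\le1-(\int\sqrt{dP\,dQ})^2$ \cite[Section~2.4]{Tsy} gives
\[
\|\mathbf P_0-\mathbf P_1\|_{TV}^2\le1-\beta^{2n}\le n(1-\beta^2)\le1/4 .
\]
Under $\mathbf P_l$, the number $N$ of draws from the component $q$ is binomial, with mean $n\omega/(1+\omega)$ and variance $n\omega/(1+\omega)^2$. Since $k-\E N=19k/(20(1+\omega))$ and $k(n-k)\ge n/2$, Chebyshev's inequality yields
\[
\P(N>k)\le\frac{400\,n\omega}{361\,k^2}=\frac{20\,n}{361\,k(n-k)}<\frac19 .
\]
Conditionally on $N\le k$, the sample follows a mixture of distributions of the model with minimum effect $\theta_l$. Hence any estimator $\widetilde\theta$ with maximal risk $R$ satisfies $\mathbf P_l(|\widetilde\theta-\theta_l|\ge\eta/2)\le1/9+2R/\eta$ for $l=0,1$. These two events cover the sample space, so their probabilities add up to at least $1-\|\mathbf P_0-\mathbf P_1\|_{TV}\ge1/2$. Thus $R\ge5\eta/72$.
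\end{proof}

The densities $\phi$ and $\phi(\cdot-n^{-1/2})$ are admissible in both models, and for $a=1$ the integral equals $2(1-e^{-1/(8n)})\le1/(4n)$. This proves Theorems~\ref{thm:lowG} and~\ref{thm:lowO} when $k<\sqrt n$.

In the rest of this appendix $k\ge\sqrt n$, so that $\omega=\rho/20$. The ratio $n/(n-k)$ is at most $2$ if $k\le n/2$, and at most $n\le4\kappa^2$ otherwise. Therefore $\sqrt n\,\omega=\kappa n/(20(n-k))\le\kappa^3/5$, which gives
\begin{equation}\label{eq:omega}
\sqrt n\,\omega\le e^{3L}/100,\qquad 1+\omega\le e^{3L}/4 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lowG} (gOSC)}\label{app:lowG}

Define $\alpha>0$ by $\sinh^2\alpha=\omega$, and let
\[
m=\lceil6L\rceil,\qquad M=\sqrt{m/8},\qquad \eta=M\sinh^2(\alpha/m).
\]
By \eqref{eq:omega}, $e^\alpha\le2\sqrt{1+\omega}\le e^{3L/2}$. Hence $\alpha\le m/4$ and $\eta\le M\min(1,\omega)$.

\paragraph{Step 1: The priors.}
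Consider the nodes $x_l=M\sin^2(\pi l/(2m))$, $0\le l\le m$, which increase from $0$ to $M$. For every polynomial $P$ of degree at most $m$, Lagrange's formula reads
\begin{equation}\label{eq:lagrange}
P(-\eta)=\sum_{l=0}^mw_lP(x_l),\qquad w_l=\prod_{l'\ne l}\frac{x_{l'}+\eta}{x_{l'}-x_l}.
\end{equation}
The weight $w_l$ has sign $(-1)^l$, and $w_0\ge1$. Taking $P=1$ gives $\sum_lw_l=1$. Next take $P(x)=T_m(1-2x/M)$, where $T_m$ is the Chebyshev polynomial: $T_m(\cos t)=\cos mt$ and $T_m(\cosh t)=\cosh mt$. Then $P(x_l)=(-1)^l$, so
\[
\sum_l|w_l|=T_m\big(\cosh(2\alpha/m)\big)=\cosh2\alpha=1+2\omega .
\]
It follows that the positive measures
\[
\nu_0=\delta_{-\eta}+\sum_{l\text{ odd}}|w_l|\,\delta_{x_l},\qquad
\nu_1=\sum_{l\text{ even}}w_l\,\delta_{x_l}
\]
both have mass $1+\omega$. Each has an atom of mass at least $1$ at the left end of its support. So $p_0=(\nu_0*\phi)/(1+\omega)$ is $(-\eta)$-admissible and $p_1=(\nu_1*\phi)/(1+\omega)$ is $0$-admissible.

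\paragraph{Step 2: Their distance.}
Let $\nu=\nu_0-\nu_1$ and $\Delta_d=\int x^d\,\nu(dx)$. By \eqref{eq:lagrange}, $\Delta_d=0$ for $0\le d\le m$. Each of $\nu_0$ and $\nu_1$ gives mass at most $\omega$ to $(0,M]$, so $|\Delta_d|\le\eta^d+2\omega M^d\le3\omega M^d$ for $d>m$. We have $p_1\ge\phi/(1+\omega)$ and $\int\phi(y-x)\phi(y-x')/\phi(y)\,dy=e^{xx'}$. Therefore
\begin{align*}
\int(\sqrt{p_0}-\sqrt{p_1})^2&\le\int\frac{(p_0-p_1)^2}{p_1}\le\iint e^{xx'}\nu(dx)\,\nu(dx')=\sum_{d>m}\frac{\Delta_d^2}{d!}\\
&\le9\omega^2e^{-2m}\sum_{d>m}\frac{(e^2M^2)^d}{d!}\le9\omega^2e^{-m}\le\frac1{4n},
\end{align*}
where we used $e^2M^2\le m$ and \eqref{eq:omega}. Lemma~\ref{lem:two} gives $\cR[k,n]\ge\eta/15$. Finally, $\eta\ge M\alpha^2/m^2\gtrsim\alpha^2/L^{3/2}$ and $\alpha\ge\log(1+\sqrt\omega)\ge\log(1+\sqrt\rho)/\sqrt{20}$. By \eqref{eq:rates2}, $\eta\gtrsim r$.\qed

\subsection{Proof of Theorem~\ref{thm:lowO} (OSC)}\label{app:lowO}

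Let $z=\sqrt{12L}$ and $\eta=\log(1+\omega)/(2z)$. Then $\eta\le\omega$, and $\eta\le z$ by \eqref{eq:omega}. Define
\[
p_1(y)=\phi(y-\eta),\qquad p_0(y)=\frac{\phi(y)e^{\eta(y+z)_+}}{S},\qquad S=\E e^{\eta(\xi+z)_+}.
\]
The density $p_1$ is $\eta$-admissible. By Jensen's inequality,
\[
S\le\big(\E e^{z(\xi+z)_+}\big)^{\eta/z}\le\big(1+e^{3z^2/2}\big)^{\eta/z}\le e^{2z\eta}=1+\omega .
\]
So $q=((1+\omega)p_0-\phi)/\omega$ is a probability density. The ratio $q/\phi$ is nondecreasing, so $q$ stochastically dominates $\cN(0,1)$. Hence $p_0$ is $0$-admissible.

The function $g(y)=\phi(y)e^{\eta\max(y,-z)-\eta^2/2}$ is a multiple of $p_0$, and it equals $p_1$ on $[-z,\infty)$. At $y=-z-t$ with $t>0$, we have $p_1(y)=e^{-\eta t}g(y)$ and $g(y)\le e^{-z^2/2}\phi(t)$. Using \eqref{eq:omega} again,
\[
\int(\sqrt g-\sqrt{p_1})^2\le e^{-z^2/2}\int_0^\infty\frac{\eta^2t^2}{4}\,\phi(t)\,dt\le\omega^2e^{-6L}\le\frac1{4n}.
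\]
Lemma~\ref{lem:two} gives $\ol\cR[k,n]\ge\eta/15$. Since $\log(1+\omega)\ge\log(1+\rho)/20$, we have $\eta\gtrsim\ol r$.\qed

\section{Proofs of upper bounds}\label{app:up}

The two models are treated together, with $f_j$ given by \eqref{eq:fG} for gOSC and by \eqref{eq:fO} for OSC. Let $h_j(t)=e^t$ for $t\le0$ and $h_j(t)=f_j(t)$ for $t>0$. In both cases $h_j$ is increasing, $h_j(t)\ge e^t$, and $-1\le f_j\le h_j$ on $\R$.

\subsection{Moments of the test statistics}

\begin{lem}\label{lem:mom}
For all $i$, $j$ and $t\in\R$, the variable $X=F_j(\theta+t-Y_i)$ satisfies
\[
-1\le\E X\le h_j(t),\qquad \E X^2\lesssim e^{j/2}h_j(t)^2 .
\]
If $Y_i$ is uncontaminated, then $\E X=f_j(t)$.
\end{lem}

\begin{proof}
For OSC, $X$ is a positive decreasing function of $\varepsilon_i$, so its moments are largest when $\varepsilon_i$ is standard normal. In that case $\E X=f_j(t)$ and $\E X^2=e^{\lambda_j^2}f_j(t)^2$, where $\lambda_j^2\le2+j/2$.

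For gOSC, let $x\in\R$ and $w\in\mathbb C$. We have $|\cosh\zeta|\le e^{|\operatorname{Re}\zeta|}$ for complex $\zeta$, and
\[
(\operatorname{Re}\sqrt{x+w})^2=\tfrac12\big(|x+w|+\operatorname{Re}(x+w)\big)\le x_++|w| .
\]
Also $e^{x+b_j\sqrt{x_+}}\le2h_j(x)$. The arithmetic--geometric mean inequality gives $2|w|\le6+|w|^2/6$ and $2b_j\sqrt{|w|}=\frac23j^{3/4}(|w|^2)^{1/4}\le j/2+|w|^2/6$. Hence
\begin{equation}\label{eq:growth}
|f_j(x+w)|^2\le4h_j(x)^2\,e^{2|w|+2b_j\sqrt{|w|}}\le4e^6\,e^{j/2}\,h_j(x)^2\,e^{|w|^2/3}.
\end{equation}
Now take $x=t-\mu_i\le t$ and $W=-\xi_i+\ii Z$, so that $X=\E[f_j(x+W)\mid\xi_i]$. Since $\E e^{|W|^2/3}=3$, Jensen's inequality and \eqref{eq:growth} give the bound on $\E X^2$. Given $|W|$, the variable $W$ is uniform on a circle centred at $0$. The mean value property of entire functions thus gives $\E X=f_j(x)$, which implies the other claims.
\end{proof}

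\subsection{Proof of Theorems~\ref{thm:upG} and~\ref{thm:upO}}

Let $J=\lfloor L\rfloor$ and $H=4\sqrt{\log n}$. The index $J$ is among those used in $A$, and $\epsilon/e\le\tau_J\le\epsilon$. Let $s=Kr$ for gOSC and $s=K\ol r$ for OSC, where the universal constant $K\ge1$ is so large that
\begin{equation}\label{eq:K}
f_J(s)\ge1+6\rho,\qquad\text{and}\qquad s\ge H\ \text{ whenever }\rho\ge n^{1/40}.
\end{equation}
Such a $K$ exists by \eqref{eq:rates2}. For the first condition in OSC, it suffices that $\lambda_Js\ge6\log(1+\rho)$. In gOSC it suffices that $b_J\sqrt s\ge2v$ with $v=4\log(1+\sqrt\rho)$, because $\cosh2v=1+2\sinh^2v$ and $\sinh v\ge(e^v-1)/2\ge2\sqrt\rho$. For the second condition, note that $L\le2\log n$, so both rates are $\gtrsim\sqrt{\log n}$ when $\rho\ge n^{1/40}$.

\paragraph{Step 1: The error is bounded by a length.}
Definition \eqref{eq:est} implies
\[
-(\theta-U)_+-\Leb\big(A\cap(-\infty,\theta]\big)\ \le\ \wh\theta-\theta\ \le\ \Leb\big([\theta,U]\setminus A\big),
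\]
where $[\theta,U]$ is empty if $U<\theta$. Therefore $|\wh\theta-\theta|\le s+D$, where $D=D_1+D_2+D_3$ and
\[
D_1=(\theta-U)_++(U-\theta-H)_+,\quad
D_2=\int_s^\infty\ind_{\{\theta-t\in A\}}\,dt,\quad
D_3=\int_s^{\max(s,H)}\ind_{\{\theta+t\notin A\}}\,dt .
\]
We shall prove that
\begin{equation}\label{eq:goal}
\E D\lesssim s\,\kappa^{-4/3}.
\end{equation}
The risk bound follows at once, and the deviation bound follows from $\P(|\wh\theta-\theta|>2s)\le\E D/s$.

Every $\varepsilon_i$ stochastically dominates $\xi$, and at least one has the same law as $\xi$. Hence
\[
\E D_1\le(n+1)\,\E\big(\xi-2\sqrt{\log n}\big)_+\le(n+1)\,\phi\big(2\sqrt{\log n}\big)\le1/n .
\]

\paragraph{Step 2: Rejections to the left of $\theta$.}
Let $t>0$. By Lemma~\ref{lem:mom}, $\wh\psi_j(\theta-t)$ has mean at most $e^{-t}$ and variance $\lesssim e^{j/2}e^{-2t}/n$. Chebyshev's inequality gives
\[
\P\big(\wh\psi_j(\theta-t)>1+\tau_j\big)\lesssim\frac{e^{j/2}}{n\,(e^t(1+\tau_j)-1)^2}\le\frac{e^{j/2}}{n\,(t+\tau_j)^2}.
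\]
We integrate over $t\ge s$ and sum over $j$. Both sums below are geometric, and $e^J\asymp\kappa$, so
\[
\E D_2\lesssim\frac1n\sum_{j\le J}\frac{e^{j/2}}{s}+\frac1n\sum_{j>J}\frac{e^{j/2}}{\tau_j}\lesssim\frac{\sqrt\kappa}{n}\Big(\frac1s+\frac1\epsilon\Big).
\]

\paragraph{Step 3: Acceptances to the right of $\theta$.}
By \eqref{eq:K}, $D_3=0$ unless $\rho<n^{1/40}$, which we assume in this step. Either $\rho\le1$, or $\epsilon>1/2$ and then $n<4\kappa^2$. In both cases $(1+\rho)^2\lesssim\kappa^{1/10}$.

Let $t\ge s$ and $f=f_J(t)$, so that $f-1\ge\max(6\rho,t)$. At most $\epsilon n$ observations are contaminated. Lemma~\ref{lem:mom} and $\tau_J\le\epsilon$ therefore give
\[
\E\wh\psi_J(\theta+t)-1-\tau_J\ \ge\ (1-\epsilon)f-1-2\epsilon\ =\ (1-\epsilon)(f-1)-3\epsilon\ \ge\ \frac{f-1}{2(1+\rho)} .
\]
The variance of $\wh\psi_J(\theta+t)$ is $\lesssim\sqrt\kappa\,f^2/n$. By Chebyshev's inequality,
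\[
\P(\theta+t\notin A)\lesssim\frac{\sqrt\kappa\,(1+\rho)^2}{n}\Big(\frac{f}{f-1}\Big)^2\lesssim\frac{\kappa^{3/5}}{n}\Big(1+\frac1{t^2}\Big).
\]
Integrating over $t$, we obtain $\E D_3\lesssim\kappa^{3/5}(H+1/s)/n$.

\paragraph{Step 4: Conclusion.}
Let $B=L^{3/2}/\epsilon\ge1/\epsilon\ge1$. We have $1/s\lesssim B$ by \eqref{eq:rates2}, since $\log(1+\sqrt\rho)\ge\sqrt\epsilon/2$ and $\log(1+\rho)\ge\epsilon$. We also have $H\lesssim B$, since $\log n=2\log\kappa+2\log(1/\epsilon)\le4B$. Steps 1--3 thus give $\E D\lesssim\kappa^{3/5}B/n$. As $n\epsilon^2=\kappa^2$,
\[
\frac{\E D}{s}\lesssim\frac{\kappa^{3/5}B^2}{n}=\kappa^{-7/5}L^3\lesssim\kappa^{-4/3}.
\]
This is \eqref{eq:goal}.\qed

\end{document}
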